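\documentclass[11pt,a4paper]{amsart}
\usepackage{amsmath,amssymb,amsthm,esint}
\usepackage[margin=2.7cm]{geometry}
\usepackage[colorlinks=true]{hyperref}

\newcommand\e\varepsilon
\newcommand\de\partial
\newcommand\R{\mathbb R}
\newcommand\N{\mathbb N}
\newcommand\Dk{\mathbb D}
\newcommand\cD{\mathcal D}
\newcommand\cN{\mathcal N}
\renewcommand\le\leqslant
\renewcommand\ge\geqslant
\DeclareMathOperator\re{Re}
\DeclareMathOperator\im{Im}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\title[Solvability of a double mean field equation]{The sharp non-critical solvability range for a double mean field equation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We consider the double mean field equation on a compact surface with boundary, with interior mass $\rho$ and boundary mass $\rho'$. For $\rho\notin4\pi\N$ and $\rho+\rho'\notin2\pi\N$, we determine exactly when it is solvable for all positive potentials.

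Battaglia and L\'opez-Soriano proved existence except on simply connected surfaces with $(\rho,\rho')$ in an unbounded staircase region. We show that existence fails at every point of that region. This follows from a sharp quantized mass bound for constant potentials on the flat disk: if $m$ is a positive integer and $\rho+\rho'\le2\pi(m+1)$, then solutions can exist only for $\rho<4\pi m$.
\end{abstract}

\maketitle

\section{Introduction}

Let $\Sigma$ be a compact connected Riemannian surface with smooth nonempty boundary and outer unit normal $\nu$. This paper is about the problem
\begin{equation}\label{mf}
\left\{\begin{array}{ll}
\displaystyle-\Delta u+\frac{2(\rho+\rho')}{|\Sigma|}=2\rho\frac{Ke^u}{\int_\Sigma Ke^u}&\text{in }\Sigma,\\[4mm]
\displaystyle\de_\nu u=2\rho'\frac{he^{u/2}}{\int_{\de\Sigma}he^{u/2}}&\text{on }\de\Sigma,
\end{array}\right.
\end{equation}
where $\rho,\rho'\in\R$ and the potentials $K:\Sigma\to\R$, $h:\de\Sigma\to\R$ are smooth and positive.

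It originates in the simultaneous prescription of Gaussian and geodesic curvature, which Cruz-Bl\'azquez and Ruiz wrote in mean field form in \cite{cr}. The version \eqref{mf}, with two free parameters, was introduced by Battaglia and L\'opez-Soriano in \cite{bls}. They showed that blow-up can only happen on the critical set
$$\Gamma:=\{(\rho,\rho'):\ \rho\in4\pi\N\ \text{ or }\ \rho+\rho'\in2\pi\N\},\qquad\N=\{1,2,\dots\}.$$
The components of $\R^2\setminus\Gamma$ are labelled by the integers
$$N:=\max\left\{0,\left\lfloor\frac\rho{4\pi}\right\rfloor\right\},\qquad M:=\max\left\{0,\left\lfloor\frac{\rho+\rho'}{2\pi}\right\rfloor\right\}.$$
Using a Moser--Trudinger inequality and a min-max scheme based on barycenters, they obtained the following result.

\begin{theorem}[\cite{bls}, Theorems 1.1 and 1.2]\label{known}
Let $(\rho,\rho')\notin\Gamma$. If $\Sigma$ is not simply connected, or if $N<\max\{M,1\}$, then \eqref{mf} has a solution for all smooth positive $K,h$.
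\end{theorem}

Later, Li, Liu, Liu and Zhu \cite{lllz} gave sufficient conditions on $K,h$ for existence on the critical segment $\rho+\rho'=2\pi$, $0<\rho\le2\pi$. Battaglia, Caristo, Hu and Wang \cite{bchw} constructed blowing-up solutions on planar domains and computed the Leray--Schauder degree outside $\Gamma$, which equals $\binom{N-\chi(\Sigma)}N$.

These works leave undecided the case of a simply connected $\Sigma$ with $N\ge\max\{M,1\}$. There the barycenter space of \cite{bls} is contractible and the degree is zero. The parameters in question are the non-critical points of the closed staircase region
$$\boxed{\mathcal S:=\bigcup_{m\in\N}\big\{(\rho,\rho'):\ \rho\ge4\pi m,\ \ \rho+\rho'\le2\pi(m+1)\big\}.}$$
The degree does not indicate the answer, since it also vanishes for $1\le N<M$, where solutions always exist. Our main result settles this case, and so completes the picture outside $\Gamma$.

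\begin{theorem}\label{main}
If $\Sigma$ is simply connected and $(\rho,\rho')\in\mathcal S$, then there are smooth positive $K,h$, depending only on $\Sigma$ and $\rho+\rho'$, for which \eqref{mf} has no solution.

Consequently, for $(\rho,\rho')\notin\Gamma$, problem \eqref{mf} is solvable for all smooth positive $K,h$ if and only if $\Sigma$ is not simply connected or $N<\max\{M,1\}$.
\end{theorem}

The potentials are chosen so that \eqref{mf} turns into the following problem on the flat unit disk $\Dk$:
\begin{equation}\label{disk}
\left\{\begin{array}{ll}
\displaystyle-\Delta v=2\rho\frac{e^v}{\int_\Dk e^v}&\text{in }\Dk,\\[4mm]
\displaystyle\de_\nu v+\frac{\rho+\rho'}\pi=2\rho'\frac{e^{v/2}}{\int_{\de\Dk}e^{v/2}}&\text{on }\de\Dk.
\end{array}\right.
\end{equation}
For it we prove a quantized bound on the interior mass.

\begin{theorem}\label{mass}
Let $m\in\N$ and $\rho+\rho'\le2\pi(m+1)$. If \eqref{disk} has a solution, then $\rho<4\pi m$.
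\end{theorem}

The bound is optimal for every $m$. Indeed, if $2\pi m<\rho+\rho'<2\pi(m+1)$, then Theorem \ref{known} solves \eqref{disk} for all $\rho<4\pi m$ outside $4\pi\N$. Radial solutions have $\rho<4\pi$, so for $m\ge2$ the bound concerns non-radial solutions that do exist, and it cannot come from a symmetry theorem.

\medskip

Our proof is not variational. We read $\rho$ as the area of a disk immersed in the unit sphere, and lift the immersion to a holomorphic map with values in $\mathbb C^2$. The boundary condition then relates the Schwarzian derivative of the immersion to the outer factor of the lift. This relation (Lemma \ref{lift}) is due to Dou, Hu and Peng \cite{dhp}. They considered a fixed boundary coefficient with $\rho'>0$ and classified the solutions with $\rho+\rho'\le4\pi$. We need the opposite sign of $\rho'$ and arbitrarily large $\rho+\rho'$.

From that relation we derive a Riccati equation on $\de\Dk$ with a positive potential. It gives $\rho<2(\rho+\rho')$ when $\rho+\rho'>2\pi$, which is enough for $N>M\ge1$. The main difficulty is the diagonal $N=M$, where we have to find an integer between $\frac\rho{4\pi}$ and $\frac{\rho+\rho'}{2\pi}$.

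Modulo $4\pi$, the area of an immersed disk is determined by its boundary curve, and the isoperimetric inequality places it near $4\pi\mathbb Z$ if that curve is short. Our boundary curve may be long, because it may run through many loops. We therefore replace it by an auxiliary curve from which the loops have been removed, and we estimate the area between the two.

\begin{remark}
For $(\rho,\rho')\in\mathcal S\setminus\Gamma$, non-existence persists under small $C^1$ perturbations of $K,h$. Indeed, by \cite{bls}, Theorem 2.1, solutions corresponding to $C^1$-convergent potentials are uniformly bounded, up to additive constants and subsequences. They would therefore produce a solution of the limit problem.

On the critical set our results only cover simply connected surfaces and parameters in $\Gamma\cap\mathcal S$. We make no claim about the other critical cases.
\end{remark}

Section 2 derives the equations on $\de\Dk$ and two integral estimates. Section 3 contains inequalities for spherical curves and for the function that defines the auxiliary curve. Theorems \ref{main} and \ref{mass} are proved in Section 4.

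\medskip

{\bf Notations.} We write $z=re^{i\theta}$. On $\de\Dk$, a dot stands for $\frac d{d\theta}$, the symbol $\fint$ is the mean value, and $\cD:=-i\frac d{d\theta}$. Thus $\cD$ acts as $z\frac d{dz}$ on boundary values of holomorphic functions. The Hermitian product $\langle\cdot,\cdot\rangle$ of $\mathbb C^2$ is linear in the first entry. All solutions are taken smooth up to the boundary; for $H^1$ solutions this follows from the Moser--Trudinger inequalities and elliptic regularity.

\section{A boundary analysis}

In $\mathcal S$ one has $\rho>0$ and $\rho'\le0$, and we assume these signs from now on. Adding a constant to a solution of \eqref{disk}, we get
\begin{equation}\label{liou}
-\Delta u=2e^u\ \text{ in }\Dk,\qquad\de_\nu u+2b=-2De^{u/2}\ \text{ on }\de\Dk,\qquad\int_\Dk e^u=\rho,
\end{equation}
where $b:=\frac{\rho+\rho'}{2\pi}$ and $D:=-\rho'/\int_{\de\Dk}e^{u/2}\ge0$. We put
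$$\beta:=b-1,\qquad w:=e^{-u/2},$$
so that the boundary condition becomes $w_r=bw+D$.

By Liouville's formula, $e^{u/2}=\frac{2|f'|}{1+|f|^2}$ for a locally univalent meromorphic function $f$. We view $f$ as an immersion of the disk in the unit sphere, of area $\rho$. The map $Y:=(2f')^{-1/2}(1,f)$ is holomorphic and satisfies
$$|Y|^2=w,\qquad\det(Y,Y')=\frac12,\qquad Y''=\frac{w_{zz}}wY.$$
The coefficient $w_{zz}/w$ is holomorphic and smooth on $\overline\Dk$, hence so is $Y$. Let $g$ be a holomorphic function without zeros in $\overline\Dk$ such that $|g|^2=w$ on $\de\Dk$, and let $\eta:=zg'/g$. We recall the short proof of the following identity from \cite{dhp}.

\begin{lemma}\label{lift}
One has $z^2Y''=\beta\eta Y$ in $\overline\Dk$.
\end{lemma}

\begin{proof}
On $\de\Dk$ we have $\im(z^2w_{zz})=\frac12(w_\theta-w_{r\theta})=-\frac\beta2\dot w$ and $\im\eta=-\frac{\dot w}{2w}$. So the holomorphic function $z^2w_{zz}/w-\beta\eta$ is real on $\de\Dk$, and therefore constant. It vanishes at the origin.
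\end{proof}

For the rest of this section we assume $b>1$. We introduce the constants
$$\e:=\frac12\left(1-\frac D{\sqrt{1+D^2}}\right)\in\left(0,\frac12\right],\qquad c:=1-\e,$$
and the following functions on $\de\Dk$:
$$\omega:=\frac{\sqrt{1+D^2}}w,\qquad a:=\frac{b+\omega}2,\qquad\lambda:=a-\frac{i\dot w}{2w},\qquad X:=\cD Y-\lambda Y,$$
$$U:=\frac\beta2\,\de_r\log\frac w{|g|^2},\qquad V:=\beta\e\omega.$$
The function $\log(w/|g|^2)$ has Laplacian $e^u>0$ and vanishes on $\de\Dk$. Hence $U>0$ by Hopf's lemma.

\begin{lemma}\label{system}
On $\de\Dk$ one has
\begin{equation}\label{gram}
\langle X,Y\rangle=-\e\omega w,\qquad|\det(Y,X)|=\tfrac12=\sqrt{c\e}\,\omega w,\qquad|X|^2=\e\omega^2w,
\end{equation}
\begin{equation}\label{ode}
\boxed{\cD Y=\lambda Y+X,\qquad\cD X=(1-\lambda)X-VY,\qquad\cD\lambda=\lambda(b-\lambda)-U.}
\end{equation}
\end{lemma}

\begin{proof}
Since $D/w=(1-2\e)\omega$, we have
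$$\frac{\langle\cD Y,Y\rangle}w=\frac{w_r-i\dot w}{2w}=\lambda-\e\omega.$$
This is the first formula in \eqref{gram}. The second follows from $\det(Y,X)=z/2$ and $4c\e(1+D^2)=1$, and the third from $|X|^2|Y|^2=|\langle X,Y\rangle|^2+|\det(Y,X)|^2$.

The same computation shows that $\beta(\lambda-\e\omega-\eta)=U$. Thus Lemma \ref{lift} reads
\begin{equation}\label{second}
\cD^2Y=\cD Y+(\beta\lambda-U-V)Y.
\end{equation}
It follows that $\cD X=(1-\lambda)X+\vartheta Y$, where $\vartheta:=\lambda(b-\lambda)-U-V-\cD\lambda$. As $\langle X,Y\rangle$ is constant,
$$0=\langle\cD X,Y\rangle-\langle X,\cD Y\rangle=w\big(\vartheta+\e\omega(\lambda+\overline\lambda-1-\omega)\big)=w(\vartheta+V).$$
So $\vartheta=-V$, which gives the last two equations in \eqref{ode}.
\end{proof}

We now set
$$t:=\fint\omega,\qquad\delta:=\frac{b-t}2.$$
From $\rho=2\pi b+D\int_{\de\Dk}w^{-1}$ we obtain
\begin{equation}\label{area}
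\frac\rho{4\pi}=\frac{b+(1-2\e)t}2=b-\delta-\e t,\qquad\qquad\fint a=b-\delta.
\end{equation}
The main result of this section says that $\delta$ controls both $U$ and $V$.

\begin{proposition}\label{integral}
One has
\begin{equation}\label{int}
\fint\frac{Ua}{|\lambda|^2}=\delta,\qquad\qquad\fint\frac{(U+V)\omega}{|\lambda|^2}\le\frac\delta c.
\end{equation}
In particular, $\delta>0$ and $t<b$.
\end{proposition}

\begin{proof}
Since $\re\lambda>0$, the function $\log\lambda$ is periodic. By \eqref{ode}, $\cD\log\lambda=b-\lambda-U/\lambda$. Averaging the real part gives the identity.

For the inequality, consider the holomorphic map $Z:=bY-zY'$. By \eqref{second}, on $\de\Dk$ we have
$$Z=(b-\lambda)Y-X,\qquad\cD Z=\beta X+(U+V)Y.$$
Using \eqref{gram} and $b-a=a-\omega$, we find
$$|Z|^2=w\big(|\lambda|^2-cb\omega\big),\qquad\re\langle\cD Z,Z\rangle=w\big(Ua-c(U+V)\omega\big).$$
Let $C:=cb\sqrt{1+D^2}$, so that $|Z|^2+C=w|\lambda|^2$ on $\de\Dk$. The function $\log(|Z|^2+C)$ is subharmonic in $\Dk$. Therefore
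$$0\le\frac12\fint\de_r\log\big(|Z|^2+C\big)=\fint\frac{Ua-c(U+V)\omega}{|\lambda|^2},$$
and the inequality follows from the identity.
\end{proof}

\section{Isoperimetric and pointwise inequalities}

We begin with two facts on closed curves in the unit sphere. They are of a classical nature (compare \cite{bp,wei}), and we prove them in the form we need. If a curve lies in an open hemisphere, its \emph{algebraic area} $\mathcal A$ is the integral of its winding number over that hemisphere.

\begin{lemma}\label{iso}
Let $\sigma$ be a smooth closed curve, not necessarily simple or regular, of length $L<2\pi$. Then $\sigma$ lies in an open hemisphere and
$$|\mathcal A|\le I(L):=2\pi-\sqrt{4\pi^2-L^2}.$$
The same holds for $L=2\pi$ if $\sigma$ is regular with positive geodesic curvature.
\end{lemma}

\begin{proof}
Let $v_1,v_2$ divide $\sigma$ into two arcs of equal length. Under either assumption, each point $v$ of $\sigma$ satisfies $\operatorname{dist}(v,v_1)+\operatorname{dist}(v,v_2)<\pi$. Hence $v\cdot(v_1+v_2)>0$.

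The winding number $n$ is an integer-valued function with total variation at most $L$. By the coarea formula, the perimeters $L_j$ of the sets $\{|n|\ge j\}$, $j\in\N$, add up to at most $L$. These sets lie in a hemisphere, so the isoperimetric inequality bounds their areas by $I(L_j)$. Since $I$ is increasing and convex with $I(0)=0$, we get $|\mathcal A|\le\sum_jI(L_j)\le I(L)$.
\end{proof}

\begin{lemma}\label{convex}
Let $\sigma$ be a regular closed curve with positive geodesic curvature and length $L\le2\pi$, whose Frenet frame is a non-contractible loop in $SO(3)$. Then its total geodesic curvature $\mathcal K$ satisfies either $\mathcal K<2\pi$ or $\mathcal K\ge4\pi+\sqrt{4\pi^2-L^2}$.
\end{lemma}

\begin{proof}
The central projection of the hemisphere given by Lemma \ref{iso} maps $\sigma$ to a locally convex plane curve. Its rotation index $j\ge1$ is odd, by the assumption on the frame. The Gauss--Bonnet formula gives $\mathcal K=2\pi j-\mathcal A$. If $j=1$, the curve is convex and $\mathcal A>0$. If $j\ge3$, then $\mathcal K\ge6\pi-I(L)$.
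\end{proof}

In the rest of this section $b>2$, $\beta=b-1$, and $\lambda$ is a free complex variable with $a:=\re\lambda>0$. Let $\mu$ be the probability measure on $(0,\infty)$ with $\mu((0,s])=\big(\frac s{b+s}\big)^{\beta/b}$, and define
$$\boxed{\gamma(\lambda):=\int_0^\infty\frac{d\mu(s)}{\lambda+s}.}$$
We also write
$$p:=\frac1\gamma=\lambda+P,\qquad\qquad q:=-\frac\gamma{\gamma'}=\lambda+Q.$$

\begin{lemma}\label{gamma}
The functions $P,Q$ are holomorphic for $\re\lambda>0$, and:
\begin{enumerate}
\item $\lambda(b-\lambda)\gamma'=(2\lambda-1)\gamma-1$;
\item $\re P\ge\beta\min\{1,\frac ab\}$ and $\re Q\ge\frac\beta2\min\{1,\frac ab\}$, while $\im P$ and $\im Q$ have the sign of $\im\lambda$;
\item $\re(P-Q)\le\beta$;
\item $P(a)\ge\beta\Big(1+\frac{b(b-a)}{(3b-1)a}\Big)^{-1}$ for $0<a\le b$.
\end{enumerate}
\end{lemma}

\begin{proof}
We have $s(b+s)\,d\mu=\beta\mu((0,s])\,ds$. An integration by parts gives $\int\frac{s(b+s)}{(\lambda+s)^2}\,d\mu=\beta\gamma$. Property (1) follows by integrating the identity
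$$\frac{s(b+s)}{(\lambda+s)^2}-\frac\beta{\lambda+s}=1-\frac{2\lambda-1}{\lambda+s}-\frac{\lambda(b-\lambda)}{(\lambda+s)^2}.$$
Evaluating (1) and its derivative at $\lambda=b$, and using $p'=p/q$, we get
\begin{equation}\label{values}
P(b)=\beta,\qquad Q(b)=\frac\beta2,\qquad P'(b)=\frac\beta{3b-1}.
\end{equation}

Recall that a \emph{complete Bernstein function} is one of the form
$$\Phi(\lambda)=\alpha_0+\alpha_1\lambda+\int_0^\infty\frac\lambda{\lambda+s}\,d\widetilde\mu(s),$$
with $\alpha_0,\alpha_1\ge0$ and a nonnegative measure $\widetilde\mu$ such that $\int\frac{d\widetilde\mu}{1+s}<\infty$. Here $\alpha_0=\Phi(0^+)$ and $\alpha_1=\lim_{\lambda\to+\infty}\Phi/\lambda$. If $\Phi\not\equiv0$ is a complete Bernstein function, then so is $\lambda/\Phi$ (\cite{ssv}, Proposition 7.1).

We apply this to $\Phi=\lambda\gamma$. We have $\lambda\gamma\to1$ at $+\infty$, and $\gamma(0^+)=+\infty$ because $\beta<b$. Hence $P=\int\frac\lambda{\lambda+s}\,d\mu_1$ for some measure $\mu_1\ge0$, and $\int\frac{d\mu_1}{b+s}=\frac\beta b$ by \eqref{values}. Now (1) yields
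$$\frac\lambda q=\frac{p-2\lambda+1}{b-\lambda}=1-\frac{P(\lambda)-P(b)}{\lambda-b}=\frac1b+\int_0^\infty\frac\lambda{\lambda+s}\,\frac{d\mu_1(s)}{b+s}.$$
This is a complete Bernstein function with limits $\frac1b$ at $0$ and $1$ at $+\infty$. Therefore $Q=\int\frac\lambda{\lambda+s}\,d\mu_2$ for some measure $\mu_2\ge0$.

Property (2) follows from the two representations, from \eqref{values} and from
$$\re\frac\lambda{\lambda+s}\ge\frac a{a+s}\ge\min\Big\{1,\frac ab\Big\}\frac b{b+s}.$$
The representations also show that the arguments of $Q$ and $P+1$ lie between $0$ and $\arg\lambda$. Hence $\re\frac{Q(P+1)}\lambda\ge0$. Since (1) can be rewritten as $P-Q=\beta-\frac{Q(P+1)}\lambda$, we obtain (3).

Finally, $d\widehat\mu:=\frac{b\,d\mu_1}{\beta(b+s)}$ is a probability measure, and
$$\int\frac s{b+s}\,d\widehat\mu=\frac b\beta P'(b)=\frac b{3b-1},\qquad P(a)=\beta\int\Big(1+\frac{b-a}a\cdot\frac s{b+s}\Big)^{-1}d\widehat\mu.$$
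Jensen's inequality gives (4).
\end{proof}

The next estimate will allow us to compare areas with squared lengths. We set
$$\kappa:=\min\{1,b-2\}.$$

\begin{proposition}\label{pointwise}
Let $\omega:=2a-b>0$ and $\zeta:=1-\omega\gamma(\lambda)$. Let $H$ be either of
$$H_p:=\frac{|\lambda|^2}{p^2},\qquad H_q:=\frac{|\lambda|^2}{pq}.$$
Then $|\zeta|<1$ and
\begin{equation}\label{point}
|H|\le1-\frac{1-|\zeta|^2}8,\qquad\qquad|H|^2+\re\big(H\overline\zeta\big)\le\frac{a+2\omega}{7\kappa\omega}.
\end{equation}
\end{proposition}

\begin{proof}
Write $H=|\lambda|^2/(pp_*)$ with $p_*\in\{p,q\}$, and put
$$\tau:=\frac\omega a\in(0,2),\quad\varphi:=2-\tau=\frac ba,\quad\varphi_*:=\min\{\varphi,1\},\quad x:=\frac{\re p}a-1,\quad y:=\frac{\re p_*}a-1.$$
By Lemma \ref{gamma} (2) and (3),
\begin{equation}\label{xy}
x\ge\frac\beta b\varphi_*,\qquad y\ge\frac\beta{2b}\varphi_*,\qquad x\le y+\frac\beta b\varphi\le5y,
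\end{equation}
\begin{equation}\label{moduli}
|p|^2\ge|\lambda|^2+a^2x(2+x),\qquad|p_*|^2\ge|\lambda|^2+a^2y(2+y).
\end{equation}
Since $\beta/b>\frac12$, we have $\tau\varphi\le2\varphi_*\le4x$. Hence
$$0<1-|\zeta|^2=\frac{a^2\tau(2x+\varphi)}{|p|^2}\le\frac{8a^2x}{|p|^2},\qquad|H|\le\frac{|\lambda|}{|p|}\le\sqrt{1-\frac{2a^2x}{|p|^2}}\le1-\frac{a^2x}{|p|^2}.$$
This proves the first inequality in \eqref{point}.

For the second one, we start from
$$|H|^2+\re\big(H\overline\zeta\big)=\frac{|\lambda|^2}{|pp_*|^2}\Big(|\lambda|^2+\re\big((p-\omega)p_*\big)\Big).$$
As $\im p\,\im p_*\ge(\im\lambda)^2$, the term in large parentheses is at most $a^2A$, where
$$A(x,y):=1+(1+x-\tau)(1+y).$$
By \eqref{moduli} and the Cauchy--Schwarz and Minkowski inequalities,
$$\frac{|pp_*|^2}{a^2|\lambda|^2}\ge\Big(\sqrt{x(2+x)}+\sqrt{y(2+y)}\Big)^2\ge(x+y)^2+2\big(\sqrt x+\sqrt y\big)^2=:B(x,y).$$
So it is enough to show that
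$$\Psi(x,y):=\Theta B(x,y)-A(x,y)\ge0,\qquad\text{where }\ \Theta:=\frac{1+2\tau}{7\kappa\tau}\ge\frac5{14}.$$

We keep $\tau$ fixed and treat $x,y>0$ as variables. If $2y\le x\le5y$, then
$$\Psi_x=2\Theta\Big(x+y+1+\sqrt{y/x}\Big)-1-y\ge\frac57\Big(3y+1+\frac1{\sqrt5}\Big)-1-y>0.$$
If $x\le2y$, then $2\Theta(x+y)\ge x$, and so
$$\Psi_y=2\Theta\Big(x+y+1+\sqrt{x/y}\Big)-1-x+\tau\ge2\Theta-1+\tau\ge\frac2{7\tau}+\tau-\frac37>0.$$
Starting from a point with $x\le5y$, we can thus decrease one variable until we reach the ray $x=2y$, and then move down this ray, without increasing $\Psi$. It follows that $\Psi(x,y)\ge\Psi(2y_0,y_0)$ whenever $0<y_0\le\min\{\frac x2,y\}$.

Since $\frac\beta b\ge\frac{1+\kappa}{2+\kappa}\ge\frac23\sqrt\kappa$, by \eqref{xy} we may take $y_0=\frac13\sqrt\kappa\,\varphi_*$. Then
\begin{align*}
A(2y_0,y_0)&=\varphi+(\varphi+1)y_0+2y_0^2\le\varphi+\tfrac13(\varphi+1)\varphi_*+\tfrac29\varphi_*^2,\\
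B(2y_0,y_0)&=9y_0^2+\big(6+4\sqrt2\big)y_0\ge\kappa\big(\varphi_*^2+\tfrac{19}5\varphi_*\big).
\end{align*}
Substituting, we obtain
$$315\,\tau\,\Psi(2y_0,y_0)\ge\begin{cases}420\tau^2-583\tau+216&\text{if }\tau\le1,\\ \varphi\,(85\varphi^2-47\varphi+15)&\text{if }\tau\ge1.\end{cases}$$
Both quadratic polynomials have negative discriminant, so $\Psi(x,y)>0$.
\end{proof}

\section{Non-existence of solutions}

We return to a solution of \eqref{liou} with $D\ge0$, and to the notation of Section 2. The core of Theorem \ref{mass} is the following statement.

\begin{proposition}\label{key}
If $m\ge2$ is an integer and $m<b\le m+1$, then $\rho<4\pi m$.
\end{proposition}

We first deduce the two theorems from it.

\begin{proof}[Proof of Theorem \ref{mass}]
If $\rho\le0$ or $\rho'>0$ there is nothing to prove, because $2\pi(m+1)\le4\pi m$. Otherwise we have a solution of \eqref{liou} with $D\ge0$ and $b\le m+1$. For $b>2$ we apply Proposition \ref{key} with $\lceil b\rceil-1\le m$ in place of $m$. It remains to show that $\rho<4\pi$ when $b\le2$.

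\smallskip
\textbf{Case 1:} $b\le1$. As in \cite{dhp}, we expand $Y=\sum Y_jz^j$ and $g=\sum g_jz^j$. Multiplying the identity of Lemma \ref{lift} by $Y$ and averaging over $\de\Dk$, we get
$$\sum_jj(j-1)|Y_j|^2=\beta\fint zg'\,\overline g=\beta\sum_jj|g_j|^2\le0.$$
So $Y$ is affine and $f$ is a M\"obius map. Thus $\rho$ is the area of a spherical cap, and $\rho<4\pi$.

\smallskip
\textbf{Case 2:} $1<b\le2$. Write $D=\cot\alpha$ with $0<\alpha\le\frac\pi2$, so that $w^{-1}=\omega\sin\alpha$. Let $\sigma_0$ be the spherical curve $f|_{\de\Dk}$, with unit tangent $T$ and outer conormal $\mathbf n$. We orient the sphere so that $(T,\mathbf n)$ is positive. By \eqref{liou}, the geodesic curvature of $\sigma_0$ in the direction $\mathbf n$ is $-w(1+\frac12u_r)=D+\beta w>0$. Hence
$$\dot\sigma_0=\omega\sin\alpha\,T,\qquad\dot T=-\omega\sin\alpha\,\sigma_0+(\beta+\omega\cos\alpha)\mathbf n,\qquad\dot{\mathbf n}=-(\beta+\omega\cos\alpha)T.$$
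Since $\sigma_0$ bounds an immersed disk, its frame is homotopic to that of a small circle, which is not contractible.

The parallel curve $\sigma_1:=\cos\alpha\,\sigma_0+\sin\alpha\,\mathbf n$ satisfies $\dot\sigma_1=-\beta\sin\alpha\,T$. Its frame is $(\sigma_1,-T,\sin\alpha\,\sigma_0-\cos\alpha\,\mathbf n)$, which differs from the frame of $\sigma_0$ by a constant rotation. Its geodesic curvature times arc length is $(\omega+\beta\cos\alpha)\,d\theta$. So $\sigma_1$ has length $L=2\pi\beta\sin\alpha\le2\pi$ and, as $t<b\le2$, total curvature
$$2\pi(t+\beta\cos\alpha)<2\pi(2+\cos\alpha)\le4\pi+\sqrt{4\pi^2-L^2}.$$
Lemma \ref{convex} then gives $t+\beta\cos\alpha<1$.

Consequently $\sigma_0$ has length $2\pi t\sin\alpha<2\pi$ and total curvature $2\pi(\beta+t\cos\alpha)<4\pi$. By Lemma \ref{convex} again, this total curvature is less than $2\pi$. It equals $\rho-2\pi$ by \eqref{area}, so $\rho<4\pi$.
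\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
By uniformization we may assume that $\Sigma$ is $\overline\Dk$ with the metric $e^\phi|dz|^2$, for some $\phi\in C^\infty(\overline\Dk)$. With $\Delta$ the flat Laplacian, the Neumann problem
$$\Delta\psi=-\frac{2(\rho+\rho')}{|\Sigma|}e^\phi\ \text{ in }\Dk,\qquad\psi_r=-\frac{\rho+\rho'}\pi\ \text{ on }\de\Dk$$
satisfies the compatibility condition, so it has a smooth solution. Take
$$K:=e^{\psi-\phi},\qquad h:=e^{(\psi-\phi)/2}.$$
Then $u$ solves \eqref{mf} if and only if $v=u+\psi$ solves \eqref{disk}. By Theorem \ref{mass}, this is impossible for $(\rho,\rho')\in\mathcal S$.

A pair outside $\Gamma$ belongs to $\mathcal S$ exactly when $N\ge\max\{M,1\}$. The second assertion therefore follows from the first one and Theorem \ref{known}.
\end{proof}

We now turn to Proposition \ref{key}. Throughout the rest of the paper we suppose, by contradiction, that
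$$2\le m<b\le m+1\qquad\text{and}\qquad\rho\ge4\pi m.$$
By \eqref{area}, this gives
\begin{equation}\label{budget}
\delta+\e t\le b-m\le\kappa,\qquad\qquad(1-2\e)t\ge2m-b\ge1.
\end{equation}
Since $\delta>0$, it follows that
\begin{equation}\label{small}
\e<\frac13,\qquad\delta\le\frac{1-3\e}{1-2\e},\qquad\delta\le c\kappa,\qquad\overline a:=\fint a=b-\delta\ge\max\{2,\beta\}.
\end{equation}

From now on $\gamma,\gamma',\zeta,H_p,H_q$ are evaluated at the function $\lambda=\lambda(\theta)$ of Section 2. The auxiliary curve is the projection to the Riemann sphere of
$$\boxed{W:=Y+\gamma X.}$$
To describe it, we set
$$\cN:=c+\e|\zeta|^2\in[c,1],\qquad F:=V\gamma^2-U\gamma'=\frac{VH_p+UH_q}{|\lambda|^2},$$
$$\ell:=\fint\frac{\omega|F|}\cN,\qquad R:=t-\beta\fint\omega\re\gamma-\fint\frac{\omega\re(F\overline\zeta)}\cN.$$
Up to constant factors, $\ell$ is the length of the auxiliary curve and $R$ is the signed area between it and $f|_{\de\Dk}$.

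\begin{lemma}\label{length}
One has $\ell\le\min\{1,\delta/c^2\}$.
\end{lemma}

\begin{proof}
By \eqref{small},
$$\frac\delta{c^2}\le\Lambda:=\frac{1-3\e}{(1-2\e)c^2}<\frac87,$$
where the last inequality holds because
$$8(1-2\e)c^2-7(1-3\e)=\Big(1-\frac{11}2\e\Big)^2+\e^2\Big(\frac{39}4-16\e\Big)>0.$$
With $s:=1-|\zeta|^2\in(0,1]$, the first inequality in \eqref{point} gives, for $H=H_p$ and $H=H_q$,
$$\frac{|H|}\cN\le\frac{1-s/8}{1-\e s}\le\max\Big\{1,\frac7{8c}\Big\}.$$
By \eqref{int} we get $\ell\le\max\big\{\frac\delta c,\frac{7\delta}{8c^2}\big\}$. Both numbers are at most $\min\{1,\delta/c^2\}$.
\end{proof}

\begin{lemma}\label{integer}
There is an integer $k$ such that $\big|k-\frac\rho{4\pi}-\e R\big|\le\e\ell^2$.
\end{lemma}

\begin{proof}
By \eqref{ode} and Lemma \ref{gamma} (1),
\begin{align*}
\cD W&=(\lambda-V\gamma)Y+\big(1+(1-\lambda)\gamma+\lambda(b-\lambda)\gamma'-U\gamma'\big)X\\
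&=(\lambda-V\gamma)W+FX.
\end{align*}
By \eqref{gram}, $|W|^2=w\cN>0$ and $\langle X,W\rangle=-\e\omega w\overline\zeta$. Together with \eqref{area}, this gives
\begin{equation}\label{phase}
\fint\frac{\re\langle\cD W,W\rangle}{|W|^2}=\fint\Big(a-V\re\gamma-\frac{\e\omega\re(F\overline\zeta)}\cN\Big)=\frac\rho{4\pi}+\e R.
\end{equation}

Write $W=(W_1,W_2)$. The closed curve $\xi:=W_2/W_1$ has spherical speed
$$\frac{2|\det(W,\dot W)|}{|W|^2}=2\sqrt{c\e}\,\frac{\omega|F|}\cN.$$
Its length is thus $4\pi\sqrt{c\e}\,\ell$, which is less than $2\pi$ by Lemma \ref{length} and \eqref{small}. By Lemma \ref{iso}, the curve lies in an open hemisphere and
$$|\mathcal A|\le2\pi\Big(1-\sqrt{1-4c\e\ell^2}\Big)\le4\pi\e\ell^2.$$
In the last step we used convexity in $\ell^2\in[0,1]$.

After a constant unitary change of coordinates in $\mathbb C^2$, which does not affect \eqref{phase}, the hemisphere is $\{|\xi|<1\}$. Then $W_1$ never vanishes, and
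$$\frac{\re\langle\cD W,W\rangle}{|W|^2}=\frac d{d\theta}\arg W_1+\frac{\im(\overline\xi\dot\xi)}{1+|\xi|^2}.$$
The form $\frac{2\im(\overline\xi\,d\xi)}{1+|\xi|^2}$ is a primitive of the spherical area form. So the mean value of the right-hand side is $k+\frac{\mathcal A}{4\pi}$, where $k$ is the winding number of $W_1$ around $0$. Comparing with \eqref{phase} concludes the proof.
\end{proof}

It remains to locate $k$, which requires bounds for $R$ from both sides.

\begin{lemma}\label{lower}
One has $R>\ell^2$.
\end{lemma}

\begin{proof}
\textbf{Step 1:} the first two terms of $R$. For $s\ge0$ the function $a\mapsto\frac{2a-b}{a+s}$ is concave. By Jensen's inequality,
\begin{equation}\label{jensen}
\fint\omega\re\frac1{\lambda+s}\le\fint\frac\omega{a+s}\le\frac t{\overline a+s}.
\end{equation}
Integrating in $d\mu(s)$, we get $\fint\omega\re\gamma\le t/p(\overline a)$. By \eqref{small},
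$$\frac{b(b-\overline a)}{(3b-1)\overline a}\le\frac{b\kappa}{2(3b-1)}\le\frac3{16}.$$
The last inequality is clear for $b\ge3$, and for $2<b<3$ it amounts to $(8b-1)(b-3)\le0$. Lemma \ref{gamma} (4) now gives $p(\overline a)\ge\beta+\frac{16}{19}\beta=\frac{35}{19}\beta$. Using \eqref{budget}, we conclude that
\begin{equation}\label{free}
t-\beta\fint\omega\re\gamma\ge\frac{16}{35}\,t\ge\frac{16}{35(1-2\e)}.
\end{equation}

\smallskip
\textbf{Step 2:} the last term of $R$. By \eqref{jensen} with $s=0$ and $\overline a\ge\beta$,
$$\fint\frac{Va}{|\lambda|^2}\le\beta\e\fint\frac\omega a\le\e t.$$
Together with \eqref{int}, \eqref{budget} and \eqref{small}, this yields
$$\fint\frac{(U+V)(a+2\omega)}{|\lambda|^2}\le\delta+\e t+\frac{2\delta}c\le3\kappa.$$
Define
$$S:=\fint\frac{\omega\big(V|H_p|^2+U|H_q|^2\big)}{|\lambda|^2\cN}.$$
The second inequality in \eqref{point} and $\cN\ge c$ then give
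\begin{equation}\label{kick}
S+\fint\frac{\omega\re(F\overline\zeta)}\cN\le\frac3{7c}.
\end{equation}

\smallskip
\textbf{Step 3:} conclusion. By the Cauchy--Schwarz inequality and \eqref{int},
$$\ell^2\le S\fint\frac{(U+V)\omega}{|\lambda|^2\cN}\le\Lambda S,$$
with $\Lambda$ as in the proof of Lemma \ref{length}. Since $\ell\le1$, it follows that $\ell^2-S\le\max\{0,\Lambda-1\}$. Combining this with \eqref{free} and \eqref{kick}, we get
$$R-\ell^2\ge\frac{16}{35(1-2\e)}-\frac3{7(1-\e)}-\max\{0,\Lambda-1\}.$$
If $\Lambda\le1$, the right-hand side is positive because $\frac{16}{35}>\frac37$. If $\Lambda>1$, it equals
$$\frac{1-22\e+161\e^2-70\e^3}{35(1-2\e)c^2}=\frac{(1-11\e)^2+10\e^2(4-7\e)}{35(1-2\e)c^2},$$
which is positive as well.
\end{proof}

\begin{lemma}\label{upper}
One has $\e(R+\ell^2)<\delta+\e t$.
\end{lemma}

\begin{proof}
We have $\re\gamma>0$, $|H_p|,|H_q|\le1$ and $\cN-|\zeta|=(1-|\zeta|)(c-\e|\zeta|)\ge0$. Hence, by \eqref{int},
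$$R\le t+\fint\omega|F|\le t+\frac\delta c.$$
Next we use Lemma \ref{length} and \eqref{small}, together with $4\e(1-3\e)\le(1-2\e)^2$ and $4c^3>1$:
$$\e\ell^2\le\frac{\e\delta^2}{c^4}\le\delta\,\frac{\e(1-3\e)}{(1-2\e)c^4}\le\delta\,\frac{1-2\e}{4c^4}<\delta\,\frac{1-2\e}c.$$
The claim follows, since $\frac\e c+\frac{1-2\e}c=1$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{key}]
Let $k$ be the integer given by Lemma \ref{integer}. By Lemmas \ref{lower} and \ref{upper} and by \eqref{area},
$$m\le\frac\rho{4\pi}<\frac\rho{4\pi}+\e\big(R-\ell^2\big)\le k\le\frac\rho{4\pi}+\e\big(R+\ell^2\big)<b\le m+1.$$
No integer lies strictly between $m$ and $m+1$, so we have reached a contradiction.
\end{proof}

\end{document}
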